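# Interacting Topologically Massive Theories with 32 and More Supercharges

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that the free $\mathcal N=16$ topologically massive gauge theory of Bergshoeff and Hohm admits local interactions preserving all 32 global supersymmetries. We classify its supersymmetric quartic vertices, the lowest of which has eight derivatives, and prove that each extends to an invariant classical action to all orders in the coupling. The same holds for a series of theories with $32\ell$ supercharges and maximal spin $\ell$, including a massive spin-2 theory with 64 supercharges. The proof needs no off-shell formulation. It localizes the obstructions to threshold kinematics, where they vanish by Bott's theorem.

## 1 Introduction

Global supersymmetry with more than 16 supercharges is widely expected to force a theory to be free. In three dimensions free theories exist for any $\mathcal N$ [1], but the known results on interactions support this expectation. The massless models appear to have no $\sigma$-model extension [2], the $\mathcal N=16$ superconformal theory has no interactions [3], and more generally all unitary superconformal theories with $\mathcal N>8$ are free [4].

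Massive theories offer another possibility, because the three-dimensional Poincaré superalgebra can be extended by non-central R-symmetry generators [5]. Bergshoeff and Hohm [6] used this extension to construct a free $\mathcal N=16$ gauge theory of maximal spin 1. They asked whether interacting theories with $\mathcal N>8$ exist, and whether 64 supercharges can be realized with spin 2. To our knowledge, interactions with such algebras have been constructed only for $\mathcal N\le8$ [7, 8, 9], or in the presence of gravity [10].

In this paper we answer both questions affirmatively for global supersymmetry. For every $\ell\geq1$ we consider a free theory with $\mathcal N=16\ell$ and maximal spin $\ell$, which for $\ell=1$ is that of [6]. We establish the following.

1. The supersymmetric quartic vertices are the products of one explicit vertex with $8\ell$ derivatives and a Bose-symmetric Lorentz-invariant polynomial in the momenta.
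2. Every such vertex, including the lowest, extends to a Lorentz-invariant action with $32\ell$ supercharges to all orders in the coupling. The superalgebra is unchanged and closes on-shell.

The second statement is the main result. The action is classical and is a formal power series, each term of which contains finitely many derivatives.

For the first statement we build on the fact that $\mathfrak{su}(2|2)$ fixes a four-point amplitude up to one function. This is due to Beisert [11] and was applied to three-dimensional theories in [8]. We describe vertices by their on-shell matrix elements, as in [12], and deform the action order by order, as in [13]. All-order completions have been studied for maximally supersymmetric gauge theories in [14, 15, 16]. Those theories have 16 supercharges and the ordinary superalgebra.

The paper is organized as follows. Sec. 2 introduces the multiplets and their free actions, and sec. 3 classifies the quartic vertices. The interacting theories are constructed in sec. 4, and sec. 5 contains an outlook. Spinor identities and facts about $\mathfrak{sl}(2|2)$ are collected in an appendix.

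## 2 Massive supermultiplets and free theories

### 2.1 Non-centrally extended superalgebra

We complexify and write $p_{\alpha\beta}$ for the derivative $\partial_{\alpha\beta}$, with $p^2=-\det p$. The mass shell $p^2=m^2$ is parameterized by
$$p_{\alpha\beta}=2m\,u_{(\alpha}v_{\beta)},\qquad \langle uv\rangle\equiv u_1v_2-u_2v_1=1 .\tag{2.1}$$
The shortest $\mathcal N=4$ multiplet $F$ consists of an even $SU(2)_L$ doublet $\phi_a$ and an odd $SU(2)_R$ doublet $\chi_{\dot a}$. The supercharges act as [8]
$$Q_{\alpha a\dot a}\phi_b=u_\alpha\varepsilon_{ab}\chi_{\dot a},\qquad Q_{\alpha a\dot a}\chi_{\dot b}=v_\alpha\varepsilon_{\dot a\dot b}\phi_a ,\tag{2.2}$$
and obey
$$\{Q_{\alpha a\dot a},Q_{\beta b\dot b}\}=-\tfrac1{2m}\varepsilon_{ab}\varepsilon_{\dot a\dot b}\,p_{\alpha\beta}-\tfrac12\varepsilon_{\alpha\beta}\big(\varepsilon_{\dot a\dot b}L_{ab}-\varepsilon_{ab}R_{\dot a\dot b}\big).\tag{2.3}$$
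Here $L_{ab}\phi_c=\varepsilon_{ac}\phi_b+\varepsilon_{bc}\phi_a$, and $R$ acts similarly on $\chi$.

For $\mathcal N=4k$ one takes $k$ copies of (2.3) with a common momentum, acting on $F^{\otimes k}$. The R-symmetry is $SO(4)^k$. We set $k=4\ell$ throughout.

Assign weights $1,-1,\frac12,-\frac12$ to $u,v,\phi,\chi$, and let $\mathcal M$ be the space of $F^{\otimes k}$-valued polynomials in $u,v$ of weight zero. A basis vector with $j$ factors of $\chi$ is accompanied by polynomials of weight $2h$, where $h=j/2-\ell$. These polynomials represent the on-shell derivatives of a field of helicity $h$. For $h=0$ it is a Klein–Gordon field. Otherwise it is a symmetric multispinor of rank $2|h|$ satisfying
$$\partial_\alpha{}^\beta\, \Psi_{\beta\alpha_2\dots}=\pm m\,\Psi_{\alpha\alpha_2\dots}\,.\tag{2.4}$$
Indeed, both descriptions contain each Lorentz spin $|h|,|h|+1,\dots$ exactly once. There are $2^k\binom kj$ fields of helicity $h$. For $\ell=1$ this gives the 96 scalars, 128 spinors and 32 vectors of [6].

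### 2.2 Free actions for $\mathcal N=16\ell$

Let $S_0=\frac12\int\Phi K(\partial)\Phi$ be the sum of ghost-free actions for real fields with this spectrum. We use the Klein–Gordon and Dirac actions, the self-dual action [17] for vectors, and the Tyutin–Vasiliev actions [18] for $|h|\ge\frac32$. The latter have no gauge symmetry, and their field equations are equivalent to (2.4) together with the vanishing of auxiliary fields.

The linear expressions in $\Phi$ and its derivatives, modulo field equations, therefore form $\mathcal M$. Moreover $K^{-1}=D/(p^2-m^2)$ with $D$ polynomial. For $\ell=1$, $S_0$ is the action of [6] with the Stückelberg scalars gauged away.

To see that $S_0$ is supersymmetric, view $D$ as a bilinear form on $\mathcal M$ with values in the polynomials on the mass shell. Over this polynomial ring, $\mathcal M$ is the graded tensor product of $2\ell$ copies of the corresponding space for the free $\mathcal N=8$ theory, see sec. 3.3 of [6]. The product of the $\mathcal N=8$ forms is real, positive for positive energy, and invariant under all supercharges. Lorentz invariance fixes such a form up to a constant matrix for each helicity, so a linear change of fields identifies it with $D$.

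Now lift a supersymmetry transformation to a differential operator $q$ on the fields. Invariance of $D$ says that $B=qK^{-1}+K^{-1}q^\dagger$ is polynomial. Hence
$$\delta_0\Phi=\big(q-\tfrac12BK\big)\Phi\tag{2.5}$$
is local and leaves $S_0$ invariant. On-shell it reduces to (2.2).

Here and below, covariance is restored when necessary by projecting on Lorentz and R-symmetry singlets. This is possible because all expressions lie in finite-dimensional representations.

### 2.3 On-shell vertices

Let $X_n$ be the variety of $n$ pairs $(u_i,v_i)$ obeying (2.1) and $\sum_i p_i=0$. Modulo total derivatives and the free field equations, a local functional of degree $n$ is a polynomial on $X_n$ with values in $(F^{\otimes k})^{\otimes n}$. It has weight zero on each leg and is graded symmetric. R-symmetry forces $n$ to be even, because $-1\in SO(4)$ acts as $-1$ on $F$.

The map $(p_1,\dots,p_n)\mapsto\sum p_i$ is a submersion except on the two-dimensional set of collinear on-shell momenta. For $n\geq4$ the momenta thus form a reduced complete intersection of dimension $2n-3$.

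Write $p_I=\sum_{i\in I}p_i$. For $3\le|I|\le n-3$, the locus $p_I^2=m^2$ consists of two lower-point configurations sharing one leg, and has dimension $2n-4$. Similarly, for $n=4$ the loci $(p_i+p_j)^2=0$ have dimension 4. None of these functions is therefore a zero divisor, and we may divide by them.

## 3 Quartic vertices

### 3.1 $\mathcal N=4$

We start with a single factor $F$ on each leg. Put
$$G_{ij}=\langle u_iv_j\rangle,\qquad (ij)=\varepsilon^{ab}\phi_a^{(i)}\phi_b^{(j)},\qquad [ij]=\varepsilon^{\dot a\dot b}\chi_{\dot a}^{(i)}\chi_{\dot b}^{(j)} .$$
In this section "cyclic" refers to the labels $1,2,3$. The singlets $E_1=(14)(23)$ and $\tilde E_1=[14][23]$ and their cyclic images obey $\sum E_i=\sum\tilde E_i=0$. The general R-singlet is
$$T=\sum_{\rm cyclic}\Big(A_1E_1+a_1[14](23)+b_1[23](14)+B_1\tilde E_1\Big),\tag{3.1}$$
where only differences of the $A_i$ and of the $B_i$ matter. By (2.2), the condition $QT=0$ consists of
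$$\begin{aligned}
u_4\textstyle\sum A_iE_i&=\textstyle\sum v_ia_iE_i, & u_3\textstyle\sum A_iE_i&=v_2b_1E_1-v_1b_2E_2-v_4a_3E_3,\\
v_4\textstyle\sum B_i\tilde E_i&=-\textstyle\sum u_ib_i\tilde E_i, & v_3\textstyle\sum B_i\tilde E_i&=-u_2a_1\tilde E_1+u_1a_2\tilde E_2+u_4b_3\tilde E_3,
\end{aligned}\tag{3.2}$$
and their cyclic images.

Where all $G_{ij}\neq0$, the solution is unique up to scale. To see this, contract the first two equations with $u_4$ and $u_3$, respectively. One finds that $G_{4i}a_i$ is independent of $i$ and that $G_{32}b_1=-G_{34}a_3$. The equations then determine the differences of the $A_i$ and $B_i$.

We need two polynomial solutions, verified in appendix A.1:

| | $a_1$ | $b_1$ | $A_1-A_2$ | $B_1-B_2$ |
|---|---|---|---|---|
| $T$ | $G_{42}G_{43}$ | $G_{42}G_{21}$ | $G_{43}\langle v_1v_2\rangle$ | $G_{43}\langle u_4u_3\rangle$ |
| $\bar T$ | $G_{12}G_{24}$ | $G_{24}G_{34}$ | $G_{34}\langle v_4v_3\rangle$ | $G_{34}\langle u_1u_2\rangle$ |

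The remaining entries follow cyclically. The weights of $T$ on the four legs are $(-\frac12,-\frac12,-\frac12,\frac32)$, and those of $\bar T$ are opposite.

### 3.2 $\mathcal N=16\ell$

The tensor product
$$\mathbf T=(T\otimes\bar T)^{\otimes2\ell}\tag{3.3}$$
is polynomial, Lorentz invariant, supersymmetric and of weight zero on every leg. Introduce the Mandelstam variables
$$z_i=G_{i4}G_{4i}=\frac{(p_i+p_4)^2}{4m^2},\qquad z_1+z_2+z_3=1 .$$
The components of $T\otimes\bar T$ along $[14](23)\otimes[23](14)$ and along $[23](14)\otimes[14](23)$ both equal $z_2z_3$. Thus $\mathbf T$ has four-scalar components
$$(z_2z_3)^{2\ell},\qquad(z_3z_1)^{2\ell},\qquad(z_1z_2)^{2\ell}.\tag{3.4}$$

By uniqueness, a permutation of the legs maps $T\otimes\bar T$ to a multiple of itself. The components just computed show that the multiple is $\pm1$. Hence $\mathbf T$ is Bose symmetric.

Again by uniqueness, every supersymmetric quartic vertex is $f\,\mathbf T$, with $f$ a rational Lorentz invariant. The polynomial invariants form the ring
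$$\mathcal B=\mathbb C[z_1,z_2]\oplus w\,\mathbb C[z_1,z_2],\qquad w\propto\varepsilon^{\mu\nu\rho}p_{1\mu}p_{2\nu}p_{3\rho},\qquad w^2=-z_1z_2z_3 .$$
The products of $f$ with the three polynomials (3.4) must lie in $\mathcal B$. These polynomials have no common factor, so $f\in\mathcal B$.

Permutations of the legs permute the $z_i$ and multiply $w$ by their sign. The complexified space of quartic vertices is therefore
$$S_1=f\,\mathbf T,\qquad f\in\mathbb C[\sigma_2,\sigma_3]\ \oplus\ w\prod_{i<j}(z_i-z_j)\,\mathbb C[\sigma_2,\sigma_3],\tag{3.5}$$
with $\sigma_2=z_1z_2+z_2z_3+z_3z_1$ and $\sigma_3=z_1z_2z_3$. Real vertices are the real parts of these. The lowest vertex is $\mathbf T$ itself. It has degree $16\ell$ in the spinors, and its scalar components (3.4) contain exactly $8\ell$ derivatives.

### 3.3 Chern–Simons and gravitational couplings

One may try to lower the number of derivatives by adding topological fields. Suppose the resulting tree amplitude obeys the supersymmetry Ward identities, and its four-scalar components have no singularities other than simple poles at $z_i=0$. The argument above then gives $\sigma_3f\in\mathcal B$. By (3.4), a non-zero amplitude grows at generic fixed angle at least as $E^{8\ell-6}$, where $E$ is the energy.

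Renormalizable Chern–Simons-matter couplings produce at most $E^1$, and two-derivative gravity at most $E^2$. Under these assumptions the former give no scattering for any $\ell$, and the latter none for $\ell\ge2$. For $\ell=1$ the only amplitude of order $E^2$ is $\mathbf T/\sigma_3$, the massive counterpart of the supergravity amplitude in [19].

## 4 The interacting theory

We look for
$$S=\sum_{j\ge0}\lambda^jS_j,\qquad \delta=\sum_{j\geq0}\lambda^j\delta_j,\qquad\delta S=0,\tag{4.1}$$
where $S_j$ and $\delta_j$ have degrees $2j+2$ and $2j+1$ in the fields. The Lorentz and R-symmetry transformations stay undeformed.

In sec. 4.1 we express the obstruction through tree diagrams. These vanish to high order on a certain kinematic locus, studied in sec. 4.2. Secs. 4.3 and 4.4 show that this vanishing removes the obstruction, and sec. 4.5 completes the construction.

### 4.1 The obstruction

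Suppose (4.1) holds through order $\lambda^{j-1}$, with $j\ge2$, and put $n=2j+2$. The next equation is
$$\delta_0S_j+\delta_jS_0+\omega=0,\qquad\omega=\sum_{0<i<j}\delta_iS_{j-i}.\tag{4.2}$$
Since $\delta_jS_0$ is the general term vanishing on the free shell, we must solve $QS_j=-\omega$ on $X_n$.

Let $\mathcal A$ be the sum of $n$-point tree diagrams built from $S_1,\dots,S_{j-1}$. Then
$$\omega=Q\mathcal A .\tag{4.3}$$
To derive this, let $S'$ and $\delta'$ be the truncated series. Take $n$ free plane waves $\Phi_i$ at a generic point of $X_n$, and keep only terms multilinear in them. Solve the field equations of $S'$ iteratively through products of $n-3$ waves. What remains of these equations is a sum of terms $\mathcal F_i$, each containing all waves but the $i$-th, and $\int\Phi_i\mathcal F_i=\lambda^j\mathcal A$ for every $i$. Insert the iterated field into $\delta'S'=\lambda^j\omega+\dots$. On the left only $\delta_0\Phi_i$ can multiply $\mathcal F_i$, which gives (4.3).

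Let $\mathcal I$ be the ideal generated by the $2\times2$ minors of the Gram matrix $p_i\cdot p_j$ and by the determinants $\det(p_i,p_j,p_l)$. This definition also makes sense off-shell. The zero set $Z\subset X_n$ consists of the momenta
$$p_i=\epsilon_i\,p_0+t_i\,\zeta,\qquad \epsilon_i=\pm1,\quad \textstyle\sum\epsilon_i=\sum t_i=0,\tag{4.4}$$
where $p_0^2=m^2$ and $\zeta$ is a complex null vector orthogonal to $p_0$. For $t_i=0$ these are the threshold configurations.

A component of $Z$ is obtained by fixing the signs and one of the two null directions, and then varying the $t_i$ and the Lorentz frame. The *order* of a polynomial along a component is its order of vanishing at a generic point. For a quotient it is the difference of the orders.

The central statement is the following.

> **(V)** Let $n\ge6$, and let $\mathcal A$ be a rational R-singlet on $X_n$ whose order along every component of $Z$ is at least $k-1$. If $Q\mathcal A$ is polynomial, then $Q\mathcal A=QC$ for a polynomial R-singlet $C$ with coefficients in $\mathcal I^{k-1}$.

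This asserts that $Q\mathcal A$ belongs to a certain finitely generated module. It is thus enough to prove it in the completed local ring $\mathcal O$ of each point of $X_n$.

### 4.2 Kinematics near $Z$

Fix a point of $X_n$ and a set $J$ of legs with $p_J^2\neq0$ there. Then $c=\sqrt{p_J^2}/m$ lies in $\mathcal O$, and a Lorentz transformation over $\mathcal O$ achieves
$$p_{J,11}=p_{J,22}=0,\qquad p_{J,12}=mc .$$
On $F^{\otimes J}$ the algebra (2.3) becomes $\mathfrak{sl}(2|2)$ with central charge $c$. We choose $J$ as follows.

- Off $Z$, if some $p_i\cdot p_j\ne\pm m^2$, take $J=\{i,j\}$. Then $c\neq0,\pm2$.
- Off $Z$, if all $p_i\cdot p_j=\pm m^2$, some triple has a negative product of its three signs, since the Gram matrix would otherwise have rank one. Take this triple. Then $c^2=-3$ or $5$.
- On $Z$, take $J=\{i:\epsilon_i=1\}$. Then $c=\nu\equiv n/2$ at the point.

In the last case we can use the rescalings of $(u_i,v_i)$ to write
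$$u_i=(1,x_i),\qquad v_i=(y_i,1+x_iy_i),\qquad i\in J,\tag{4.5}$$
with $x_iy_i=0$ at the point. The frame conditions become
$$\textstyle\sum y_i=0,\qquad\sum x_i(1+x_iy_i)=0,\qquad2\sum x_iy_i=c-\nu .\tag{4.6}$$
The second equation determines the component of $x$ along $(1,\dots,1)$, because its derivative in this direction is $c\ne0$. This leaves $\nu-1$ coordinates $x$ and $\nu-1$ dual coordinates $y$.

The reversed momenta of the other legs give $x',y'$ in the same way, and energy conservation reads $x\cdot y=x'\cdot y'$. We combine $(x,x')$ and $(y,-y')$ into vectors of dimension $d=n-2$, again called $x$ and $y$. Up to formal parameters for the boosts and rescalings, $\mathcal O$ is then a completed local ring of
$$\mathcal R=\mathbb C[x,y]/(x\cdot y)=\bigoplus_{a,b\geq0}\mathcal R_{a,b},\tag{4.7}$$
graded by the degrees in $x$ and $y$.

The $p_{i,22}$ generate the ideal $(x)$, and the $p_{i,11}$ generate $(y)$. The minor $p_J^2\,p_i\cdot p_j-(p_J\cdot p_i)(p_J\cdot p_j)$ and the determinant $\det(p_J,p_i,p_j)$ are unit multiples of $p_{i,11}p_{j,22}\pm p_{i,22}p_{j,11}$. Conversely, every monomial in a generator of $\mathcal I$ contains both a $p_{11}$ and a $p_{22}$. Hence
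$$\mathcal I\mathcal O=(x)(y)\,\mathcal O .\tag{4.8}$$
Locally $Z=\{x=0\}\cup\{y=0\}$. By the grading, the regular functions of orders at least $a$ and $b$ along these two components form $(x)^a(y)^b\mathcal O$. In particular, $\mathcal I$ is the full ideal of $Z$.

We need two estimates. The first is
$$\text{the coefficients of }\mathbf T\text{ lie in }\mathcal I^{k/2}.\tag{4.9}$$
On $Z\subset X_4$ write $\zeta_{\alpha\beta}=\kappa_\alpha\kappa_\beta$. Then two legs have $u_i\propto\kappa$ and the other two have $v_i\propto\kappa$. If $u_4\propto\kappa$, two of $G_{41},G_{42},G_{43}$ vanish. By the table and (A.3) all $a_i,b_i$ in $T$ then vanish, and by (3.2) so does $T$. If $v_4\propto\kappa$, the same argument gives $\bar T=0$. Thus $T\otimes\bar T$ has coefficients in $\mathcal I$, which proves (4.9).

The second is that, for odd $|I|$ with $3\le |I|\le n-3$,
$$p_I^2-m^2\text{ has order at most one along each component of }Z.\tag{4.10}$$
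The order is zero unless $\sum_{I}\epsilon_i=\pm1$. Passing to the complement if necessary, assume that the sum is $1$. Choose $i\in I$ with $\epsilon_i=-1$ and $j\notin I$ with $\epsilon_j=1$. Set $p_j=-p_i=q$, and $p_l=\epsilon_lp_0$ for all other legs. Then
$$p_I^2-m^2=4(m^2-p_0\cdot q).$$
Take $q=\gamma(\tau)p_0+\zeta+\tau\zeta'$, where $\zeta'$ is the other null direction orthogonal to $p_0$ and $\gamma^2=1-2\tau\,\zeta\cdot\zeta'/m^2$. At $\tau=0$ this curve meets the given component in a smooth point of $X_n$, and $p_I^2-m^2$ has a simple zero there. The generic order cannot be larger.

### 4.3 Reduction of the Ward identities

Consider one of the $k$ factors. For an $\mathcal O$-module $W$, let $\mathrm{Inv}(W)$ denote the R-singlets in $F^{\otimes n}\otimes W$ annihilated by its supercharges. We claim that, naturally in $W$,
$$\mathrm{Inv}(W)\cong W^{\oplus r}\ \oplus\ \big\{\,\Omega\in\Lambda^{\nu-1}\mathbb C^d\otimes W:\ x\wedge\Omega=0,\ \iota_y\Omega=0\,\big\}\tag{4.11}$$
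for some $r\ge0$. The second summand is absent off $Z$.

Put $M=F^{\otimes J}\otimes\mathcal O$, and let $M'$ be the dual of the corresponding product over the other legs. The dual of $F$ is $F$ at the reversed momentum, so $M'$ has the same form as $M$ and the same central charge. Let $U$ be the $\mathcal O$-algebra generated by $\mathfrak{sl}(2|2)$ on $M\oplus M'$. It is a finite $\mathcal O$-module, and
$$\mathrm{Inv}(W)=\mathrm{Hom}_U(M',M\otimes W).$$

Typical simple modules admit no extensions (appendix A.2). Modulo the maximal ideal of $\mathcal O$, they therefore give matrix algebras that split off from $U$. Since $\mathcal O$ is complete, the central idempotents and matrix units lift. This gives $U=U_t\times U_a$, where $U_t$ is a product of matrix algebras over $\mathcal O$ and all simple $U_a$-modules are atypical. The factor $U_t$ contributes $W^{\oplus r}$ to (4.11).

Let $H=2(J_3^L+J_3^R)$, which has eigenvalues $\pm1$ on $F$. Appendix A.2 shows that an atypical simple module with $c\ne0$ satisfies
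$$c\in\mathbb Z,\qquad H_{\max}\geq|c|,\qquad H_{\max}\equiv c\ \ (\mathrm{mod}\ 2),\tag{4.12}$$
and that $H_{\max}=|c|$ implies atypicality. For our choices of $J$ off $Z$, (4.12) cannot hold for any constituent of $M$. So $U_a$ acts trivially on $M$, which proves the claim there.

On $Z$ we have $H\le\nu$. Let $\pi\in U$ be the projector on $H=\nu$. By the facts just quoted, $\pi$ vanishes on all typical simple $U$-modules and on no atypical one. Hence $\pi\in U_a$ and $U_a\pi U_a=U_a$. Multiplication by $\pi$ is then a Morita equivalence, so the contribution of $U_a$ is
$$\mathrm{Hom}_{\pi U\pi}(\pi M',\pi M\otimes W).\tag{4.13}$$
By the Poincaré–Birkhoff–Witt theorem, $\pi U\pi$ is generated by the generators commuting with $H$. These are the Cartan generators, $Q_{\alpha-\dot+}$ and $Q_{\alpha+\dot-}$.

The space $\pi M$ is built from $\phi_+$ and $\chi_{\dot+}$ alone, and so equals $\Lambda\,\mathcal O^\nu$. The Cartan generators measure the degree. Up to signs, the four supercharges are exterior multiplication by the vectors $(u_{i\alpha})_{i\in J}$ and contraction with the covectors $(v_{i\alpha})_{i\in J}$.

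By (4.5) and (4.6), the operators associated with $(u_{i1})$ and $(v_{i2})$ have the invertible anticommutator $(c+\nu)/2$, and they anticommute with the other two. They generate a $2\times2$ matrix algebra, which can be factored out. There remains $\Lambda\,\mathcal O^{\nu-1}$ with the operators $x\wedge$ and $\iota_y$. The same holds for $\pi M'$.

Finally, Hodge duality identifies the degree-preserving maps between these two exterior algebras with $\Lambda^{\nu-1}\mathcal O^{d}$. Commuting with the two remaining operators becomes $x\wedge\Omega=\iota_y\Omega=0$ in the combined variables. This proves (4.11).

By naturality, (4.11) can be applied to the $k$ factors in turn. The invariants of the full superalgebra are thus a direct sum of spaces of the following kind. For some $k'\le k$, put
$$\mathcal E=(\Lambda\mathbb C^d)^{\otimes k'},$$
and let $\xi_s$ and $\eta_s$ denote $x\wedge$ and $\iota_y$ on the $s$-th factor. The space in question is the common kernel of all $\xi_s,\eta_s$ on the middle-degree part of $\mathcal E\otimes W$. These $2k'$ operators anticommute and square to zero.

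### 4.4 Vanishing of the obstruction

Let $d\ge4$ and $a,b\ge k-1$. Suppose that $\omega_s\in\mathcal E\otimes\mathcal R_{a+1,b}$ and $\bar\omega_s\in\mathcal E\otimes\mathcal R_{a,b+1}$ satisfy
$$\xi_s\omega_t+\xi_t\omega_s=\eta_s\bar\omega_t+\eta_t\bar\omega_s=\xi_s\bar\omega_t+\eta_t\omega_s=0 .\tag{4.14}$$
We first show that
$$\omega_s=\xi_sC,\qquad\bar\omega_s=\eta_sC\qquad\text{for some }C\in\mathcal E\otimes\mathcal R_{a,b}.\tag{4.15}$$

The space $\mathcal R_{a,b}$ consists of the sections of the line bundle $\mathcal O(a,b)$ on the variety of flags $\langle x\rangle\subset y^\perp\subset\mathbb C^d$. At each flag we may choose a basis with $x=e_1$ and $y=e_d^*$. This shows that $\mathcal E$ is free over the exterior algebra generated by the $\xi_s,\eta_s$. So (4.15) is locally solvable, with ambiguity in the bundle
$$\mathcal G=\big(\langle x\rangle\otimes\Lambda(y^\perp/x)\big)^{\otimes k'}\otimes\mathcal O(a,b).$$
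The obstruction to a global solution lies in $H^1(\mathcal G)$.

The bundle $\mathcal G$ is a sum of irreducible homogeneous bundles with $GL(d)$ weights
$$(b;\ \mu_1,\dots,\mu_{d-2};\ k'-a),\qquad k'\ge\mu_1\ge\dots\ge\mu_{d-2}\ge0 ,\tag{4.16}$$
where the three blocks refer to $\mathbb C^d/y^\perp$, $y^\perp/x$ and $\langle x\rangle$.

Bott's theorem [20] gives the cohomology of such a bundle as follows. Add $(d-1,\dots,1,0)$ to the weight. If two entries coincide, all cohomology vanishes. Otherwise it sits in the degree equal to the number of inversions.

In our case $b+1\ge\mu_1$ and $\mu_{d-2}+1\ge k'-a$. The shifted weight is therefore weakly decreasing, so $H^1(\mathcal G)=0$. This proves (4.15). Summing over $a,b\geq k-1$ gives an exact sequence of $\mathcal R$-modules, which stays exact over $\mathcal O$ by flatness.

We can now prove (V). Let $\mathcal K$ be the module of fractions of elements of $\mathcal O$ that have order at least $k-1$ along the components of $Z$ through the point. Let $\mathcal J=\mathcal K\cap\mathcal O=\mathcal I^{k-1}\mathcal O$. By assumption, $\mathcal A$ defines an invariant with coefficients in $\mathcal K/\mathcal J$. It suffices to lift it to an invariant $\mathcal A'$ with coefficients in $\mathcal K$, for then $C=\mathcal A-\mathcal A'$ has the required properties.

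By sec. 4.3 the lifting problem splits into summands. Those with $k'=0$, which are the only ones off $Z$, lift trivially.

In any other summand choose a representative $\Omega\in\mathcal E\otimes\mathcal K$. Then $\xi_s\Omega$ and $\eta_s\Omega$ are regular and satisfy (4.14). Their orders along $x=0$ and $y=0$ are at least $(k,k-1)$ and $(k-1,k)$, respectively. By (4.15) they equal $\xi_sC$ and $\eta_sC$ for some $C\in\mathcal E\otimes\mathcal J$, which we may project on the middle degree. The difference $\Omega-C$ is the desired lift, and (V) follows.

### 4.5 Action and supersymmetry transformations

We solve (4.2) inductively, with the additional requirement that every $S_j$, $j\geq1$, has coefficients in the *off-shell* ideal $\mathcal I^{k/2}$.

An on-shell vertex with coefficients in $\mathcal I^{k/2}$ always has such a representative. One writes it in terms of the generators of $\mathcal I$ and continues these off-shell. Symmetrization, projection on singlets and taking real parts all preserve the ideal. By (4.9), we can therefore start from any real vertex (3.5). Its on-shell invariance supplies $\delta_1$.

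At order $j\ge2$, each diagram in $\mathcal A$ has $V\ge2$ vertices and $V-1$ propagators. The generators of $\mathcal I$ are multilinear in the momenta, so they remain in $\mathcal I$ when sums of external momenta are inserted. The numerator of the diagram thus lies in $\mathcal I^{Vk/2}$. By (4.10), its order along every component of $Z$ is at least
$$V\,\frac k2-(V-1)\ \ge\ k-1 .\tag{4.17}$$

By (4.3), $Q\mathcal A$ is polynomial, so (V) applies. Project the resulting $C$ on its real, graded symmetric, Lorentz-invariant part of weight zero, and set $S_j=-C$. Then $\delta_0S_j+\omega$ vanishes on-shell, which defines $\delta_j$. Since $\mathcal I^{k-1}\subset\mathcal I^{k/2}$, the induction continues.

It remains to check the algebra. Call a transformation *trivial* if it is a graded antisymmetric local operator applied to the field equations.

Every local, translation-invariant symmetry of $S_0$ of odd degree $n-1\ge3$ is trivial. Indeed, the two-term complex defined by $K$ is a free resolution of $\mathcal M$, and its $n$-th graded symmetric power resolves $\mathrm{Sym}^n\mathcal M$. By sec. 2.3, the components of $\sum p_i$ form a regular sequence on this module. The resolution therefore stays exact in positive degrees when total derivatives are discarded. Exactness in degree one is the assertion.

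Now subtract from a commutator $[\delta,\delta']$ the translation and the R-symmetry transformation prescribed by (2.3). The remainder is a symmetry of $S$. Its linear part is a symmetry of $S_0$ vanishing on-shell, and is trivial because $K$ is non-degenerate. Subtract the corresponding trivial symmetry of the full action. The lowest remaining term is a non-linear symmetry of $S_0$, hence again trivial. Continuing in this way gives
$$[\delta,\delta']\Phi=\delta_{\rm transl}\Phi+\delta_R\Phi+\mu\,\frac{\delta S}{\delta\Phi}\tag{4.18}$$
to all orders, with $\mu$ graded antisymmetric and local at each order.

To summarize: *for every $\ell\ge1$ and every real vertex (3.5), there is a real action $S=S_0+\lambda f\mathbf T+O(\lambda^2)$, local at each order, which is invariant under Poincaré transformations, $SO(4)^{4\ell}$ and $32\ell$ supersymmetries obeying the non-central algebra on-shell.*

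Its tree-level four-point amplitude is $\lambda f\mathbf T$, so for $f\neq0$ the interaction cannot be removed by a field redefinition. For $\ell=1$, replacing the 32 vectors by their gauge-invariant combinations with the Stückelberg scalars restores the abelian gauge symmetry of [6].

## 5 Discussion and Outlook

We have shown that the $\mathcal N=16$ topologically massive gauge theory can interact while keeping all 32 supercharges. Eight derivatives are necessary and sufficient for its leading quartic vertex. For $\ell=2$ we obtain an interacting massive spin-2 theory with 64 supercharges and a leading quartic vertex with sixteen derivatives. In this sense interactions impose no upper bound on $\mathcal N$ in three dimensions. There is no conflict with [3, 4], since these theories are not conformal.

The construction proves the existence of the higher vertices but does not give them in closed form. We have not addressed convergence, quantization or ultraviolet completion, and the theories should be regarded as effective field theories.

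The spin-2 theory has global supersymmetry only. Under the assumptions of sec. 3.3, its multiplet cannot scatter through two-derivative supergravity. For $\ell=1$ we expect $\mathbf T/\sigma_3$ to be the tree amplitude of the $SO(4,4)\times SO(4,4)$ gauged supergravity [10]. It would be interesting to confirm this, and to decide whether the eight-derivative vertex remains unobstructed when gravity is switched on.

## A Conventions and useful relations

### A.1 Spinor identities

We use $\varepsilon_{12}=\varepsilon^{12}=1$ and $G_{ii}=1$. The Schouten identity gives
$$v_iG_{lj}-v_jG_{li}=u_l\langle v_iv_j\rangle,\qquad u_iG_{jl}-u_jG_{il}=-v_l\langle u_iu_j\rangle .\tag{A.1}$$
At four points, momentum conservation reads $\sum_iu_{i\alpha}v_{i\beta}=2\varepsilon_{\alpha\beta}$. It implies
$$\textstyle\sum_jG_{ij}u_j=2u_i,\qquad\sum_jv_jG_{ji}=2v_i,\tag{A.2}$$
and, for distinct $i,j,l,r$,
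$$G_{il}G_{lj}=-G_{ir}G_{rj},\qquad G_{ij}G_{ji}=G_{lr}G_{rl}.\tag{A.3}$$

For $T$ we thus have $b_1=-G_{43}G_{31}$, $b_2=G_{43}G_{32}$ and $b_3=-G_{42}G_{23}$. The equations (3.2) are equivalent to the following and their cyclic images, each of which follows from (A.1) and (A.2):
$$\begin{aligned}
v_1a_1-v_2a_2&=G_{43}(v_1G_{42}-v_2G_{41})=u_4(A_1-A_2),\\
v_2b_1+v_1b_2&=G_{43}(v_1G_{32}-v_2G_{31})=u_3(A_1-A_2),\\
-v_4a_3-v_2b_1&=-G_{42}(v_1-v_3G_{31})=u_3(A_3-A_1),\\
u_2b_2-u_1b_1&=G_{43}(u_3-u_4G_{34})=v_4(B_1-B_2),\\
-u_2a_1-u_1a_2&=-G_{43}(u_4-u_3G_{43})=v_3(B_1-B_2),\\
u_4b_3+u_2a_1&=G_{42}(u_2G_{43}-u_4G_{23})=v_3(B_3-B_1).
\end{aligned}$$

The second solution is
$$\bar T=\frac{G_{14}G_{24}G_{34}}{G_{14}G_{42}G_{21}}\;T,$$
where the denominator is cyclically symmetric by (A.3). Its entries $a_1,b_1$ follow from (A.3). The other two follow from the second and fourth lines above.

### A.2 Representations of $\mathfrak{sl}(2|2)$

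A finite-dimensional simple $\mathfrak{gl}(2|2)$ module of highest weight $\Lambda$ is atypical if $(\Lambda+\rho,\alpha)=0$ for some odd root $\alpha$, and typical otherwise. A typical module splits off from any finite-dimensional module in which it occurs, provided the even subalgebra acts semisimply [21]. The same holds for $\mathfrak{sl}(2|2)$, because its simple modules and their extension groups are graded by the outer $\mathfrak u(1)$.

Order the basis of $F$ as $\phi_+,\chi_{\dot+},\chi_{\dot-},\phi_-$, with matrix units $e_{ij}$. In the upper triangular Borel subalgebra no generator lowers $H$. A highest weight vector with $SU(2)_L\times SU(2)_R$ Dynkin labels $(l_L,l_R)$ therefore has
$$H_{\max}=l_L+l_R .$$
The four atypicality conditions read
$$c=\pm(l_L+l_R),\qquad c=\pm(l_L-l_R-2).\tag{A.4}$$

If $l_L=0$, the highest weight vector is annihilated by $e_{41}$, and hence by $e_{42}$ and $e_{31}$. It is then annihilated by $\{e_{24},e_{42}\}+\{e_{13},e_{31}\}=c$. So $c\ne0$ requires $l_L\ge1$, in which case $|l_L-l_R-2|\le l_L+l_R$. This proves (4.12). The first pair of conditions in (A.4) shows that $H_{\max}=|c|$ implies atypicality.
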